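\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{ques}[equation]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\univ}{\mathcal U}
\newcommand{\lmod}[1]{{#1}_{\mathrm{mod}}^{-1}}
\newcommand{\lalg}[1]{{#1}_{\mathrm{alg}}^{-1}}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Map}{Map}

\title{Equivariant rings of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

This note gives a direct proof of the theorem of Hill and
Hopkins~\cite{HH} on inverting homotopy classes in an equivariant
commutative ring spectrum.

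Let $G$ be a finite group, $R$ a $G$-equivariant commutative ring, and
$S$ any set of homogeneous elements of the $RO(G)$-graded ring
$\pi^G_\star R$. A commutative $R$-algebra $A$ has two localizations.
One, $\lmod SA$, is formed among modules and is a mapping telescope.
The other, $\lalg SA$, is formed among commutative algebras.

\begin{ques}
When do the two localizations agree?
\end{ques}

\begin{eg}
The norm of a unit is a unit. So for $G=\Z/2$, inverting $2$ among
algebras also inverts the class $2+[G]$ in the Burnside ring. Whether
the telescope inverts this class is a matter of arithmetic.
\end{eg}

The theorem says that norms account for the whole difference. Write
$\hat S$ for the set of \emph{indexed products} of elements of $S$, that
is, finite products of classes $N_H^G\res^G_Hs$ with $s\in S$ and
$H\subseteq G$.

\begin{thm*}[Hill--Hopkins]
For all $R$, $S$ and $A$ as above:
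\begin{enumerate}
\item[(i)] the canonical maps
$\lalg SA\to\lalg{\hat S}A\leftarrow\lmod{\hat S}A$ are weak
equivalences;
\item[(ii)] the map $\lmod SA\to\lalg SA$ is a weak equivalence if and
only if, in $\pi^G_\star A$, each element of $\hat S$ divides an
ordinary product of elements of $S$.
\end{enumerate}
\end{thm*}

This comprises Propositions~4.9 and~4.10 and, for $A=R$,
Corollary~4.11 of~\cite{HH}. The argument outlined there builds
$\lalg SA$ by attaching free commutative algebras on acyclic modules. It
then replaces symmetric powers by extended powers, decomposes
$E_G\Sigma_n$ into cells, and reduces to showing that norms of acyclic
modules are acyclic. This method is developed in~\cite{HH2,GW} and
applied to the inversion of elements in~\cite{Bohme,MSZ}. Bachmann and
Hoyois~\cite[\S12]{BH} prove the motivic analogue by localizing a normed
$\infty$-category of modules. The equivariant version of their normed
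algebras is identified with commutative rings in~\cite{LLP}. Both
methods apply to more general localizations than ours, and both turn on
the behavior of norm functors on modules.

Here we instead write down a ring of fractions. Its formula makes it
strictly commutative, and one colimit of homotopy groups shows that its
underlying module is $\lmod{\hat S}A$. The theorem then follows formally.
The argument uses no free algebras, extended powers, norm functors on
modules, or classes of acyclics. It rests on three foundational facts
about equivariant symmetric spectra, stated in \S\ref{sec:spectra}, none
of which concerns inverting elements.

For a single element and the trivial group, the formula is Schwede's
$R[1/x]$ \cite[Example~I.4.65]{Schwede}, which has also been used in
motivic homotopy theory~\cite{RSO,HaHo}. The new step is to evaluate
that formula on finite $G$-sets, where its denominators become the
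indexed products. We have not found this observation in the literature.
The material of \S\ref{sec:prelim} is standard, as are the formal
arguments of \S\ref{sec:comparison}. Norms of homotopy classes are due
to Greenlees and May~\cite{GM}.

\section{Fractions in commutative algebra}
\numberwithin{equation}{section}
\setcounter{equation}{0}

Let us first see the idea when $R$ is an ordinary commutative ring.
Choose an infinite set $\univ$. For a finite subset
$U\subset\univ\times S$, let $s_U$ be the product of the second
coordinates of its elements. Then
\[
S^{-1}R=\varinjlim_{U}R,
\]
where the map for $U\subset U'$ is multiplication by $s_{U'\setminus U}$,
and an element $a$ of the $U$th term stands for $a/s_U$. This colimit
makes sense in homotopy theory. The trouble is with the rule
\[
\frac a{s_U}\cdot\frac b{s_{U'}}=\frac{ab}{s_{U\sqcup U'}},
\]
which requires $U$ and $U'$ to be disjoint. Moving them apart involves
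choices, and in homotopy theory the choices would have to be coherent.

A symmetric ring spectrum is indexed on finite sets, and its
multiplication goes from levels $M$ and $N$ to level $M\sqcup N$. If the
denominators in level $M$ are indexed by subsets of $M\times S$, then
any two that we need to multiply are already disjoint. Moreover,
equivariant homotopy groups are computed by letting $M$ run through
finite $G$-sets. The group then permutes the factors of the
denominators, and so this construction will invert $\hat S$.

\section{Homotopy theoretic preliminaries}
\label{sec:prelim}

\subsection{Spectra}
\label{sec:spectra}

A \emph{$G$-spectrum} will be a symmetric spectrum of simplicial sets
with an action of $G$, as in~\cite{Hausmann}. The weak equivalences are
the stable equivalences for the $G$-set universe $\univ$ consisting of
a countably infinite number of copies of each orbit. An
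\emph{equivariant commutative ring} is a commutative monoid in
$G$-spectra, and all our algebras are commutative. The translation to
orthogonal spectra is given in \S\ref{sec:orthogonal}.

We regard a $G$-spectrum $X$ as a functor of finite sets and bijections.
When $M$ is a $G$-set, $G$ acts on $X(M)$ through both $X$ and $M$. A
ring has unit maps $\iota_M:S^M\to R(M)$, and a module has natural
pairings $R(M)\wedge X(N)\to X(M\sqcup N)$. We use the same letter for a
finite $G$-set and its permutation representation.

A map from a space to a simplicial set means a map to its realization.
For a representation $V$, let $\Omega^VX(W)$ be the singular complex of
the space of pointed maps $S^V\to X(W)$, with the conjugation action.
Smashing two maps and multiplying gives pairings
\begin{equation}
\label{eq:pairing}
\Omega^VR(W)\wedge\Omega^{V'}X(W')\to
\Omega^{V\oplus V'}X(W\sqcup W'),\qquad f\wedge g\mapsto fg.
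\end{equation}
We suppress the canonical isomorphisms that reorder direct sums and
disjoint unions. The pairings are then strictly associative and unital,
and for $X=R$ strictly commutative.

For a virtual representation $\alpha$ of $G$, let $\pi^H_\alpha X$ be the
group of maps $G/H_+\wedge S^\alpha\to X$ in the homotopy category. We
write $|s|$ for the degree of a class $s$. The ring $\pi^G_\star R$ is
commutative up to units of the Burnside ring, and different
identifications of virtual spheres differ by such units. These affect
neither divisibility nor localization, and we leave them out of the
notation.

Here are the facts we take from~\cite{Hausmann}.

\begin{enumerate}
\item[(A)] There are positive stable model structures on $G$-spectra,
modules and commutative algebras, with functorial factorizations, and
with weak equivalences and fibrations detected on underlying
$G$-spectra \cite[\S\S4,~6]{Hausmann}. We write $B\to B^f$ for a
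functorial fibrant replacement of commutative rings.

\item[(B)] For a finite $G$-set $W$, the sphere $S^{V-W}$ is the free
spectrum $F_WS^V$ on $S^V$ in level $W$. Adjunction gives a map
\[
[S^V,X(W)]^H\to\pi^H_{V-W}X,
\]
which takes \eqref{eq:pairing} to the product and $\iota_W$ to $1$. It
is a bijection if $X$ is fibrant and $W^G\ne\emptyset$, since $F_W$ is
then a left Quillen functor \cite[\S\S2,~4]{Hausmann}.

\item[(C)] Define the \emph{naive homotopy groups} by
\[
\bar\pi^H_kX=\varinjlim_{M\subset\univ}[S^{k+M},X(M)]^H,
\]
the colimit being over finite $G$-subsets. (For $k<0$ one forms $k+M$ by
deleting $|k|$ fixed points of $\univ$, chosen in advance.) A map inducing
isomorphisms on $\bar\pi^H_k$ for all $H\subseteq G$ and $k\in\Z$ is a
weak equivalence \cite[Theorem~3.36]{Hausmann}.
\end{enumerate}

\subsection{Modules}

Let $T$ be a set of homogeneous elements of $\pi^G_\star R$. A module $Y$
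is \emph{$T$-local} if each $t\in T$ acts bijectively on every
$\pi^H_\star Y$, or equivalently if each $t:S^{|t|}\wedge Y\to Y$ is a
weak equivalence. The localization $\lmod TX$ is the initial $T$-local
object in the homotopy category of modules under $X$.

We recall its construction. For a single element $t$, form the telescope
of
\[
X\xrightarrow{t}S^{-|t|}\wedge X\xrightarrow{t}
S^{-2|t|}\wedge X\to\cdots.
\]
In general, well-order $T$ and treat the elements in turn, taking
homotopy colimits at limit ordinals. Homotopy groups commute with these
colimits, so
\begin{equation}
\label{eq:modloc}
\pi^H_\star\lmod TX=T^{-1}\pi^H_\star X\qquad\text{for all }H\subseteq G.
\end{equation}
If $Y$ is $T$-local, the derived functor $\Map_R(-,Y)$ takes each map in
each telescope to the map induced by multiplication by $t$ on $Y$, which
is an equivalence. Hence $\Map_R(\lmod TX,Y)\to\Map_R(X,Y)$ is an
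equivalence, and this gives the universal property. It follows that a
module map is a $T$-localization exactly when it induces the algebraic
localization on every $\pi^H_\star$.

\subsection{Algebras}

An $R$-algebra $B$ is \emph{$T$-local} if its underlying module is. Since
each $\pi^H_\star B$ is a module over $\pi^G_\star B$, this says that the
elements of $T$ become units in $\pi^G_\star B$. The localization
$\lalg TA$ is a $T$-local $A$-algebra with exactly one map, in the
homotopy category $\ho(A\text{-alg})$, to each $T$-local $A$-algebra. Its
existence will come out of the proof.

\subsection{Indexed products}
\label{sec:indexed}

From here until \S\ref{sec:comparison} we take $R$ to be fibrant. Every
representation embeds in a permutation representation, so by (B) we can
represent each $s\in S$ by a $G$-map
\[
x_s:S^{V_s}\to R(W_s).
\]
Fix these choices. A \emph{labeled set} is a finite set $U$ with a
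function $u\mapsto s(u)$ to $S$. Put
\[
V_U=\bigoplus_{u\in U}V_{s(u)},\qquad
W_U=\coprod_{u\in U}W_{s(u)},\qquad
x_U=\prod_{u\in U}x_{s(u)}:S^{V_U}\to R(W_U).
\]
By strict commutativity the product needs no ordering of $U$. It is
natural for label-preserving bijections, and
$x_{U\sqcup U'}=x_Ux_{U'}$.

Suppose now that $G$ acts on $U$, preserving the labels. Let $G$ act on
$V_U$ and $W_U$ by permuting the summands as well as acting within them.
Each of these two operations fixes $x_U$, so $x_U$ is a $G$-map. Its class
\[
s_U\in\pi^G_{V_U-W_U}R
\]
is the \emph{indexed product} of the labels. This is the definition
of~\cite{HH}, since $x_U$ is adjoint to
\[
F_{W_U}S^{V_U}=\bigwedge_{u\in U}F_{W_{s(u)}}S^{V_{s(u)}}
\to\bigwedge_{u\in U}R\to R.
\]
The orbit $G/H$ with label $s$ gives $N_H^G\res^G_Hs$, and disjoint
unions give products. Thus $\hat S$ is the set of all the $s_U$. An
indexed product of indexed products is again one, so $\hat S$ is the
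equivariant multiplicative closure of $S$ in the sense of~\cite{HH}.

\begin{lem}
\label{lem:units}
An $S$-local algebra $B$ is $\hat S$-local.
\end{lem}

\begin{proof}
We may assume that $B$ is fibrant. It is enough to show that $s_U$ is a
unit when all the labels equal one element $s$. Choose a finite $G$-set
$W'$ with a fixed point, large enough that there is an isomorphism of
representations $V_s\oplus V'\cong W_s\sqcup W'$ for some $V'$. Since $s$
is a unit, (B) provides a $G$-map $y:S^{V'}\to B(W')$ and a $G$-homotopy
$h_\tau$ from $x_sy$ to $\iota_{W_s\sqcup W'}$. Then
$\prod_{u\in U}h_\tau$ is a $G$-homotopy from $x_U\prod_{u\in U}y$ to
$\iota_{U\times(W_s\sqcup W')}$. So $s_U$ divides $1$.
\end{proof}

\section{The spectrum of fractions}
\label{sec:fractions}

\subsection{Construction}

For a finite set $M$, the finite subsets of $M\times S$ are labeled by
projection to $S$.

\begin{defin}
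For an $R$-module $X$ and a finite set $M$, let
\[
LX(M)=\varinjlim_{\substack{U\subset M\times S\\ U\text{ finite}}}
\Omega^{V_U}X(M\sqcup W_U),
\]
where the map for $U\subset U'$ is multiplication by $x_{U'\setminus U}$.
\end{defin}

The identity $x_{U\sqcup U'}=x_Ux_{U'}$ makes this a strictly commuting
diagram of pointed $G$-simplicial sets. A bijection $M\to M'$ induces
label-preserving bijections on subsets, so $LX(M)$ is functorial in
bijections.

Write $f/x_U$ for the image of a simplex $f$ of the $U$th term. For $r$
in $R(N)$ put
\[
r\cdot\frac f{x_U}=\frac{rf}{x_U}\quad\in LX(N\sqcup M).
\]
This makes $LX$ an $R$-module, and in particular a $G$-spectrum, whose
structure maps multiply numerators by $\iota_N$. The terms with
$U=\emptyset$ give a natural module map
\[
\eta:X\to LX.
\]
If $B$ is an $R$-algebra, define $LB(M)\wedge LB(N)\to LB(M\sqcup N)$ by
\begin{equation}
\label{eq:product}
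\frac f{x_U}\cdot\frac g{x_{U'}}=\frac{fg}{x_{U\sqcup U'}}.
\end{equation}
Here $U\subset M\times S$ and $U'\subset N\times S$ are disjoint subsets
of $(M\sqcup N)\times S$.

Both rules respect the maps in the colimit, because the factors $x_s$
commute strictly with $r$, $f$ and $g$. They are equivariant, natural in
bijections, and associative and unital, since the
pairings~\eqref{eq:pairing} on numerators are. For the same reason
\eqref{eq:product} is commutative. So $LB$ is an equivariant commutative
ring, and $\eta:B\to LB$ is a natural map of $R$-algebras.

\subsection{The homotopy type of the spectrum of fractions}

\begin{prop}
\label{prop:groups}
For a fibrant $R$-module $X$ there is a natural isomorphism
\begin{equation}
\label{eq:groups}
\bar\pi^H_kLX\cong\varinjlim_{U\subset\univ\times S}\pi^H_{k+|s_U|}X.
\end{equation}
The colimit is over finite $G$-subsets, and the map for $U\subset U'$ is
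multiplication by $s_{U'\setminus U}$. The map $\bar\pi^H_k\eta$ is the
canonical map from the term with $U=\emptyset$.
\end{prop}

\begin{proof}
Let $M\subset\univ$ be a finite $G$-set with more than $|k|$ fixed points.
The $G$-stable subsets $U$ are cofinal among the finite subsets of
$M\times S$. For these, the action of $G$ on $LX(M)$ is induced from the
action on the $U$th term through $X$, $M$, $V_U$ and $W_U$, where $G$
permutes summands as in \S\ref{sec:indexed}. Homotopy classes of maps out
of a finite $H$-complex commute with filtered colimits of $H$-simplicial
sets. Using this and then (B), we get
\begin{align*}
[S^{k+M},LX(M)]^H
&=\varinjlim_{U\subset M\times S}[S^{k+M+V_U},X(M\sqcup W_U)]^H\\
&=\varinjlim_{U\subset M\times S}\pi^H_{k+V_U-W_U}X.
\end{align*}
Enlarging $U$ to $U'$ multiplies by $x_{U'\setminus U}$, which represents
$s_{U'\setminus U}$. Enlarging $M$ to $M'$ multiplies by
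$\iota_{M'\setminus M}$, which represents $1$. Now take the colimit over
$M$. The terms with $U=\emptyset$ compute $\bar\pi^H_kX=\pi^H_kX$.
\end{proof}

\begin{cor}
\label{cor:module}
For a fibrant $R$-module $X$, the map $\eta:X\to LX$ is the module
localization at $\hat S$.
\end{cor}

\begin{proof}
Let $j:X\to X'$ be the module localization at $\hat S$, with $X'$
fibrant. It suffices to show that $\eta'$ and $Lj$ are weak equivalences
in the square
\[
\xymatrix{
X\ar[r]^{j}\ar[d]_{\eta} & X'\ar[d]^{\eta'}\\
LX\ar[r]_{Lj} & LX'.
}
\]
By (C) we may check this on naive homotopy groups. Since $X'$ is
$\hat S$-local, all the maps in the colimit~\eqref{eq:groups} for $X'$
are isomorphisms. This deals with $\eta'$.

By~\eqref{eq:modloc}, each element of the kernel or cokernel of
$\pi^H_\star j$ is killed by an element of $\hat S$. Every finite labeled
$G$-set embeds in $\univ\times S$ away from any given finite subset. So
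from any term of~\eqref{eq:groups}, multiplication by any element of
$\hat S$ occurs as a map to a later term. The kernels and cokernels
therefore have colimit zero. As filtered colimits are exact,
$\bar\pi^H_kLj$ is an isomorphism.
\end{proof}

\section{Comparison of the localizations}
\label{sec:comparison}

Let $R$ be arbitrary again, and form $L$ over $R^f$. For an $R$-algebra
$B$, the ring $B^f$ is an $R^f$-algebra. Put $\Lambda B=L(B^f)$, and let
$\lambda_B$ be the natural algebra map $B\to B^f\to\Lambda B$. By
Corollary~\ref{cor:module} it induces
\begin{equation}
\label{eq:Lambda}
\pi^H_\star\Lambda B=\hat S^{-1}\pi^H_\star B\qquad
\text{for all }H\subseteq G.
\end{equation}

\begin{prop}
\label{prop:universal}
The map $\lambda_A:A\to\Lambda A$ has the universal property of each of
$\lmod{\hat S}A$, $\lalg{\hat S}A$ and $\lalg SA$.
\end{prop}

\begin{proof}
The first case is~\eqref{eq:Lambda}. Since $\Lambda A$ is $\hat S$-local
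and $S\subset\hat S$, the other two follow if every $S$-local $A$-algebra
$B$ receives exactly one map from $\Lambda A$ in $\ho(A\text{-alg})$.

By~\eqref{eq:Lambda} the functor $\Lambda$ preserves weak equivalences,
so $\Lambda$ and $\lambda$ pass to $\ho(A\text{-alg})$. The same formula
shows that $\Lambda(\lambda_A)$ is invertible there and, with
Lemma~\ref{lem:units}, that $\lambda_B$ is invertible. Let $i:A\to B$ be
the unique map from the initial object. Then
$\lambda_B^{-1}\circ\Lambda i$ is a map $\Lambda A\to B$. Any map
$g:\Lambda A\to B$ satisfies $g\circ\lambda_A=i$, so by naturality
\[
g=\lambda_B^{-1}\circ\Lambda g\circ\lambda_{\Lambda A}
=\lambda_B^{-1}\circ\Lambda i\circ\Lambda(\lambda_A)^{-1}
\circ\lambda_{\Lambda A}.
\]
The right side does not depend on $g$.
\end{proof}

This proves part (i) of the theorem, and reduces part (ii) to algebra.

\begin{prop}
\label{prop:divisibility}
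The map $\lmod SA\to\lmod{\hat S}A$ is a weak equivalence if and only if,
in $\pi^G_\star A$, each $t\in\hat S$ divides an ordinary product of
elements of $S$.
\end{prop}

\begin{proof}
On homotopy groups the map is
$S^{-1}\pi^H_\star A\to\hat S^{-1}\pi^H_\star A$. If it is bijective for
$H=G$, then each $t\in\hat S$ is a unit in $S^{-1}\pi^G_\star A$.
Conversely, if each $t$ is a unit in that ring, the map is bijective for
every $H$, because its source is a module over the ring.

A divisor of an ordinary product of elements of $S$ is a unit in
$S^{-1}\pi^G_\star A$. In the other direction, an equation
$t\cdot a/p=1$ gives $taq=pq$ in $\pi^G_\star A$, where $p$ and $q$ are
ordinary products of elements of $S$.
\end{proof}

Propositions~\ref{prop:universal} and~\ref{prop:divisibility} together
prove the theorem.

\subsection{Orthogonal spectra}
\label{sec:orthogonal}

The theorem carries over to commutative orthogonal $G$-ring spectra by
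the usual comparison, which we recall. The forgetful functor $u$ to
symmetric spectra has a strong symmetric monoidal left adjoint $P$. The
pair is a Quillen equivalence for the flat model structures
\cite[Theorem~7.5]{Hausmann}. By (C) the functor $u$ preserves all weak
equivalences. It therefore also reflects them, and $X\to uPX$ is a weak
equivalence for flat $X$.

Cofibrant replacement $Q$ in the positive flat model structure on
commutative rings yields rings that are flat as spectra
\cite[\S6]{Hausmann}. So there are natural weak equivalences of rings
$A\leftarrow QA\to uPQA$ and $PQuB\to B$, and $u$ is an equivalence
between the two homotopy theories of commutative rings. It thus
identifies the homotopy theories of algebras over corresponding cofibrant
rings. It also preserves the rings $\pi^H_\star$ and the products $x_U$.
Module localizations are recognized by~\eqref{eq:modloc}, so every
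assertion of the theorem is preserved.

In fact the formula for $L$ needs no fibrant replacement when $R$ and $X$
come from orthogonal spectra. The representatives $x_s$ then exist by
the definition of homotopy groups. In Proposition~\ref{prop:groups} one
takes the colimit over $M$ first, and obtains $\pi^H_{k+V_U-W_U}X$ by the
same definition.

\subsection{Inverting an integer}

We end with the example from the introduction, for any finite $G$ and
$S=\{n\}$ with $n\ge1$. Hill and Hopkins state that the criterion always
holds in this case; see also~\cite{Spitz}. For a finite $G$-set $U$, the
indexed product $t$ of copies of $n$ is the class, in the Burnside ring,
of the $G$-set of functions $U\to\{1,\dots,n\}$. This set has
$n^{|U/H|}$ points fixed by $H$. Counting fixed points embeds the
Burnside ring in a product of copies of $\Z$, so
\[
\prod_{H\subseteq G}\bigl(n^{|U/H|}-t\bigr)=0.
\]
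Expanding the product shows that $t$ divides a power of $n$. Hence the
two localizations at $n$ agree for every equivariant commutative ring.
For $G=U=\Z/2$ and $n=2$ the equation reads $t(6-t)=8$, which is the
identity $(2+[G])(4-[G])=8$ of~\cite{HH}.

\end{document}
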